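\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cM}{{\mathcal M}}

\begin{document}

\title[Conditions for Asymptotic Self-Similarity]
{Necessary and Sufficient Conditions for Asymptotic Self-Similarity in Partial Integrodifferential Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
{\bf Abstract}
\end{center}

\noindent
{\footnotesize We determine when solutions of $u=u_0+A*\Delta u$ approach a fixed spatial profile after rescaling. The kernel is not assumed to be positive in any sense or to vary regularly. A nontrivial limit can exist only if the Laplace transform of $A$ omits the negative real axis and varies regularly at the origin, and the limit is then a Mittag-Leffler profile of index $\alpha\in[0,2]$. For $\alpha>0$ these conditions are also sufficient. For a class of kernels that includes all completely monotone relaxation functions, we find exactly the Sobolev spaces in which the limit is attained. In particular, convergence holds in $L^2(\R^n)$, $n\le3$, for all $\alpha<2$. In higher dimensions $L^2$ convergence occurs only in the Gaussian case, where it is equivalent to an explicit decay condition for the kernel.}

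\section{Introduction}

An integrable solution of the heat equation spreads over distances of order $\sqrt t$, and on this scale it approaches a Gaussian. A solution of the wave equation with integrable initial values and zero initial velocity spreads over distances of order $t$, and on this scale its Fourier transform approaches a multiple of $\cos|\xi|$. Both equations belong to the family
\begin{equation}\label{ide}
u_t=a_0\Delta u+a*\Delta u\quad\text{in }\R^n\times(0,\infty),\qquad u(\cdot,0)=u_0 .
\end{equation}
With $A(t)=a_0+\int_0^ta$, the integrated form is
\begin{equation}\label{inte}
u=u_0+A*\Delta u .
\end{equation}
We ask for which kernels there is a function $k(t)\to\infty$ such that $k(t)^nu(k(t)x,t)$ has a \emph{nontrivial} limit, meaning one that is not a multiple of $\delta_0$, and in which norms the limit is attained.

\medskip
The problem was posed by Engler \cite{engler}. He assumed that $A$ is regularly varying with index $\beta\in(-1,1]$ and identified the limit as the profile of the fractional diffusion equation of order $\alpha=1+\beta$. Assuming also that $a_0\delta_0+a$ is positive definite, he proved convergence in $H^s$ for $s<-n/2$ \cite[Theorem 4.2]{engler}. He obtained convergence in $H^s$ with $s\ge0$ only for $\beta=0$, and only for kernels whose Laplace transform extends to a half plane $\Re p\ge-\epsilon$ \cite[Theorem 5.1]{engler}.

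\medskip
Neither of the two assumptions of \cite[Theorem 4.2]{engler} is necessary, and we replace both by conditions that are. Let $\tilde A$ be the Laplace transform of $A$, and set
\[
h(t)=\tilde A(1/t).
\]
We show that if a nontrivial limit exists for some $k$, monotone or not, then $\tilde A$ takes no negative values in the right half plane, $h$ is regularly varying with an index $\alpha\in[0,2]$, and the limit is the fractional diffusion profile of order $\alpha$ (Theorem \ref{necessary}). If $\alpha>0$, these conditions in turn imply convergence, with $k=\sqrt h$ (Theorem \ref{sufficient}). At the endpoint $\alpha=0$, which lies outside the range of \cite{engler}, they imply convergence in the sense of distributions in space and time. They do not always imply convergence at fixed times, and for that we have only a sufficient condition.

We then prove convergence in $H^s$ for all $\alpha\in[0,2)$ and $s<2-n/2$, under a regularity condition on $\tilde A$ (Theorem \ref{strong}). This range of $s$ is optimal if $\alpha\ne1$. If $a$ or $-a$ is $3$-monotone and $A\ge0$, we decide for every $\alpha$, $n$ and $s$ whether convergence holds in $H^s$ (Theorem \ref{sharp}). For example, if $a(t)=(1+t)^{-\theta}$ with $\theta>1$, the Gaussian limit is attained in $L^2(\R^n)$ exactly when $n<4\theta$.

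\medskip
The later work known to us concerns mainly subdiffusion. For $A(t)=t^{\alpha-1}/\Gamma(\alpha)$ with $\alpha<1$, convergence to the fundamental solution in $L^q$ was proved in \cite{ksvz} and extended to the optimal range of $q$ in \cite{cqw}. For completely positive kernels $A$, decay rates and the critical role of dimension four were established in \cite{ksvz}, building on \cite{vz}, and Ces\`aro means of solutions were studied in \cite{kks}. For such kernels the fundamental solution is a mixture of Gaussians, and Theorems \ref{necessary} and \ref{sufficient} with monotone $k$ are variants of the theorem of Darling and Kac and its converse \cite{dk}, \cite[Section 8.11]{bgt}. That theorem is the model for our characterization. Its proof depends on positivity, which is not available here. We use instead the compactness gained by averaging over frequencies, an idea familiar from velocity averaging \cite{glps}, together with a rigidity lemma. The estimates behind Section 5 follow the method of differentiating the Laplace transform that was developed for Volterra equations in \cite{ch} and \cite[Section 3]{pruss}.

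\medskip
Section 2 collects facts about scaling and stability. The necessary conditions are derived in Section 3, and their sufficiency is shown in Section 4. Section 5 treats convergence in stronger norms, and Section 6 applies it to viscoelasticity. Two estimates for scalar integral equations are proved in Appendix A. Appendix B contains three examples.

\medskip
We write $f*g(t)=\int_0^tf(t-r)g(r)\,dr$, $\hat f(\xi)=\int e^{-ix\xi}f(x)\,dx$ and $\tilde f(p)=\int_0^\infty e^{-pt}f(t)\,dt$. The variable $p$ ranges over $\C_+=\{\Re p>0\}$ unless stated otherwise, and $\Sigma=\C\setminus(-\infty,0]$. The notation $f\asymp g$ means that $f/g$ lies between two positive constants. Always $u_0\in L^1(\R^n)$ and $U_0=\int u_0$. As in \cite{engler}, the two rescalings of $u$ are
\[
u_k(x,t)=k(t)^nu(k(t)x,t),\qquad u_{T,k}(x,t)=k(T)^nu(k(T)x,Tt).
\]

\section{Scaling and Stability}

Throughout, $A$ is real, measurable, not zero almost everywhere, and
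\begin{equation}\label{standing}
|A(t)|\le C(t^{\kappa-1}+t)\quad\text{for some }\kappa\in(0,1].
\end{equation}
This covers \eqref{ide} whenever $a\in L^1(0,1)\cap L^\infty(1,\infty)$, as is assumed in \cite{engler}. It implies $|h(t)|\le C(t^\kappa+t^2)$. For $\lambda\ge0$ let $z(\lambda,\cdot)$ be the continuous solution of $z+\lambda A*z=1$. By the solution of \eqref{inte} we mean
\[
\hat u(\xi,t)=z(|\xi|^2,t)\,\hat u_0(\xi);
\]
any solution that is locally bounded with values in some $H^s$ has this form. Put $m(p)=p\tilde A(p)$, so that $m=a_0+\tilde a$ for \eqref{ide}. Wherever the transform of $z$ converges absolutely,
\begin{equation}\label{lap}
\tilde z(\lambda,p)=\frac1{p(1+\lambda\tilde A(p))}=\frac1{p+\lambda m(p)} .
\end{equation}

A positive measurable function $f$ is \emph{regularly varying} with index $\alpha$ if $f(Tt)/f(T)\to t^\alpha$ as $T\to\infty$ for all $t>0$. The convergence is then locally uniform. If $f$ is also continuous on $[1,\infty)$, then for each $\epsilon>0$ it satisfies Potter's bounds \cite[Theorem 1.5.6]{bgt}
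\begin{equation}\label{potter}
C^{-1}(t/r)^{\alpha-\epsilon}\le f(t)/f(r)\le C(t/r)^{\alpha+\epsilon}\qquad(1\le r\le t).
\end{equation}

Let $E_\alpha(x)=\sum_{j\ge0}x^j/\Gamma(1+\alpha j)$ for $0<\alpha\le2$, and $E_0(x)=1/(1-x)$. The function $t\mapsto E_\alpha(-\rho t^\alpha)$ has the Laplace transform $p^{-1}(1+\rho p^{-\alpha})^{-1}$. Define
\[
\hat w_\alpha(\xi,t)=E_\alpha(-|\xi|^2t^\alpha),\qquad W_\alpha=w_\alpha(\cdot,1).
\]
Thus $W_0$ is the fundamental solution of $1-\Delta$, and $W_1$ is a Gaussian. Since $\hat W_2=\cos|\xi|$, we have $W_2\in H^s$ if and only if $s<-n/2$. For $\alpha\ne1,2$ one has $xE_\alpha(-x)\to1/\Gamma(1-\alpha)\ne0$ as $x\to\infty$ \cite{bateman}, so $W_\alpha\in H^s$ if and only if $s<2-n/2$.

Dilations act strongly continuously on $H^s$. Hence, if $k$ is regularly varying with index $\alpha/2$, then $u_k(\cdot,t)\to U_0W_\alpha$ in $H^s$ if and only if $u_{T,k}(\cdot,t)\to U_0w_\alpha(\cdot,t)$ in $H^s$, locally uniformly in $t>0$.

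\medskip
We call $A$ \emph{stable} if
\[
1+\lambda\tilde A(p)\ne0\qquad\text{for all }\lambda>0,\ p\in\C_+ .
\]
Positive definiteness of $a_0\delta_0+a$ means $\Re m\ge0$. It implies stability, because then $\Re(p+\lambda m)>0$. The function $\tilde A$ is not constant, so its range is open. For a stable kernel it therefore maps $\C_+$ into $\Sigma$, and $h>0$. By Lemma \ref{modulus}, $|z(\lambda,t)|\le C\log(2+\lambda+t)$ in this case. Thus \eqref{lap} holds on $\C_+$, and $u\in C([0,\infty),H^s)$ for $s<-n/2$. Set
\[
z_T(\rho,t)=z\Big(\frac\rho{h(T)},Tt\Big),\qquad Q_T(p)=\frac{\tilde A(p/T)}{h(T)},
\]
so that $\tilde z_T(\rho,p)=p^{-1}(1+\rho Q_T(p))^{-1}$.

\begin{proposition}\label{normal}
Let $A$ be stable.

\noindent a) Every sequence $T_j\to\infty$ has a subsequence along which $Q_{T_j}$ converges locally uniformly to a holomorphic function $Q:\C_+\to\Sigma$, positive on $(0,\infty)$, with $Q(1)=1$. If $h$ is regularly varying with index $\alpha$, then $Q_T(p)\to p^{-\alpha}$ locally uniformly.

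\noindent b) $|\tilde z_T(\rho,p)|\le1/\Re p$ for all $T>0$ and $\rho\ge0$.
\end{proposition}

\begin{proof}
The functions $\psi=Q_T^{-1/2}$ map $\C_+$ into itself and fix $1$. Such maps form a compact family, which gives a). Since $\psi$ is real on the real axis, the Schwarz--Pick lemma gives $|\arg\psi(p)|\le|\arg p|$. Both numbers $|\psi\pm i\sqrt\rho|$ are at least $\Re\psi$, and one of them is at least $|\psi|$. Hence $|1+\rho Q_T|\ge\Re\psi/|\psi|\ge\Re p/|p|$.
\end{proof}

\section{Identifying All Asymptotic Limits}

In this section nothing beyond \eqref{standing} is assumed about the kernel.

\begin{theorem}\label{necessary}
Suppose that $U_0\ne0$ and that $\hat u_0$ does not vanish on any nonempty open set. Let $k$ be a positive measurable function with $k(t)\to\infty$. Assume that for some $s\in\R$, $u_k(\cdot,t)$ belongs to $H^s$ for large $t$ and converges weakly in $H^s$ to a nontrivial limit $U$. Then

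1. $A$ is stable;

2. $h(t)\to\infty$, and $h$ is regularly varying with an index $\alpha\in[0,2]$;

3. $\hat U(\xi)=U_0E_\alpha(-|\xi|^2/c)$ for some $c>0$.

\noindent If $k$ is nondecreasing, then also $k(t)^2/h(t)\to c$.
\end{theorem}

The condition on the zeros of $\hat u_0$ holds, for example, if $u_0$ has compact support. It ensures that unstable modes are excited, and it is used only to prove stability. We begin with the rigidity lemma that produces the power law.

\begin{lemma}\label{rigid}
Let $Q:\C_+\to\Sigma$ be holomorphic and positive on $(0,\infty)$, with $Q(1)=1$. Let $r:(0,\infty)\to(0,\infty)$ be measurable. Suppose that
\begin{equation}\label{family}
p\int_0^\infty e^{-pt}r(t)^{iy}\,dt=\chi(y)Q(p)^{iy}\qquad(p\in\C_+,\ y\in\R),
\end{equation}
where $\chi\ne0$ almost everywhere. Then $Q(p)=p^{-\alpha}$ and $r(t)=ct^\alpha$ a.e., with $\alpha\in[-2,2]$ and $c>0$.
\end{lemma}

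\begin{proof}
Put $g=\log Q$, so that $|\Im g|<\pi$ and $g(\bar p)=\overline{g(p)}$. For $\epsilon>0$ and $\omega\in\R$ let
\[
X(\epsilon,\omega)=g(\epsilon+i\epsilon\omega)-g(2\epsilon).
\]
Parseval's identity for the product of $e^{-\epsilon t}r^{iy}$ and $e^{-\epsilon t}r^{iy'}$ gives
\[
\chi(y+y')=\chi(y)\chi(y')\int_\R e^{i(y+y')\Re X-(y-y')\Im X}\,\frac{d\omega}{\pi(1+\omega^2)} .
\]
So the integral is independent of $\epsilon$ for almost all $(y,y')$, and by continuity for all. It is an entire function of $y-y'$, because $\Im X$ is bounded. Hence the characteristic function of $X(\epsilon,\cdot)$, viewed as a random point of the plane under the Cauchy distribution, does not depend on $\epsilon$. Neither does its law.

This law is carried by the curve $X(1,\R)$, which has area zero. Thus $X$ maps almost every $(\epsilon,\omega)$ into a fixed null set, and by the inverse function theorem its Jacobian vanishes identically. With $p=\epsilon+i\epsilon\omega$ we have $\partial_\epsilon X=(1+i\omega)g'(p)-2g'(2\epsilon)$ and $\partial_\omega X=i\epsilon g'(p)$. The Jacobian is therefore $\epsilon\big(|g'(p)|^2-2g'(2\epsilon)\Re g'(p)\big)$. This shows that
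\[
g'(p)g'(q)=g'(p+q)\big(g'(p)+g'(q)\big)
\]
for $q=\bar p$, and hence, by analyticity, for all $p,q\in\C_+$. So either $g'=0$, or the meromorphic function $1/g'$ is additive and therefore linear. In both cases $g(p)=-\alpha\log p$ with real $\alpha$, and $|\Im g|<\pi$ gives $|\alpha|\le2$. Inverting \eqref{family}, we see that $(r(t)t^{-\alpha})^{iy}$ is a.e. constant for each $y$. Thus $r(t)t^{-\alpha}$ is a.e. constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{necessary}]
We have $\hat u_k(\xi,t)=z(|\xi|^2/k(t)^2,t)\,\hat u_0(\xi/k(t))$, and the last factor tends to $U_0$ locally uniformly. Hence $\hat U(\xi)=U_0F(|\xi|^2)$, where $F$ is real and not a.e. constant, and
\begin{equation}\label{weak}
z(\,\cdot\,/k(t)^2,t)\rightharpoonup F\quad\text{in }L^2_{loc}(0,\infty).
\end{equation}

\emph{Stability.} For $t\ge1$ we have $\int_0^t|A|\le Ct^2$. If $k(t_j)/t_j\to\infty$ for some $t_j\to\infty$, the Neumann series for $z$ would give $F=1$. So $1\le k(t)\le Ct$ for large $t$. Since $u_k(\cdot,t)$ is bounded in $H^s$ for large $t$, there is $t_0$ such that $\int_K|\hat u(\xi,t)|^2d\xi\le C_Kt^{2|s|}$ for every ball $K$ and $t\ge t_0$. Consequently $\int_{t_0}^\infty|\hat u(\xi,t)|^2t^{-2|s|-2}dt<\infty$ for a.e. $\xi$. Those $\xi$ for which also $\hat u_0(\xi)\neq0$ form a dense set. For $\lambda=|\xi|^2$ with such $\xi$, the transform $\tilde z$ converges absolutely on $\C_+$ and satisfies $p\tilde z\,(1+\lambda\tilde A)=1$. The open set $\tilde A(\C_+)$ thus misses a dense subset of the negative axis, and therefore all of it.

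\smallskip
\emph{Averaging over frequencies.} For real $\varphi\in C_0^\infty(0,\infty)$ put
\[
F_\varphi(\rho)=\int F(\rho\lambda)\varphi(\lambda)\,d\lambda,\qquad
Z_T(\rho,t)=\int z_T(\rho\lambda,t)\varphi(\lambda)\,d\lambda .
\]
Then $F_\varphi$ is continuous, and $\tilde Z_T(\rho,p)=G(\rho Q_T(p))/p$, where
\[
G(w)=\int\frac{\varphi(\lambda)}{1+\lambda w}\,d\lambda=-\frac1w\int\varphi'(\lambda)\log\Big(\lambda+\frac1w\Big)d\lambda\qquad(w\in\Sigma).
\]
The first formula gives $G(w)=\int\varphi+O(|w|)$ at $0$ and $G(w)=O(1/|w|)$ at $\infty$. The second then shows that $G$ is bounded on all of $\Sigma$.

Since $F$ is not constant, we can fix $\varphi$ with $\int\varphi=0$ and $F_\varphi(1)\ne0$. Then $|G(w)|\le C\min(|w|,1/|w|)$. Let $\cH=L^2((0,\infty),d\rho/\rho)$; dilations are isometries of this space. The map $w\mapsto G(\,\cdot\,w)$ is bounded and continuous from $\Sigma$ to $\cH$. By Plancherel's theorem, with $p=1+i\omega$,
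\[
\int_0^\infty e^{-2t}\|Z_T(\cdot,t)-Z_{T'}(\cdot,t)\|_\cH^2\,dt
=\int_\R\frac{\|G(\,\cdot\,Q_T(p))-G(\,\cdot\,Q_{T'}(p))\|_\cH^2}{2\pi(1+\omega^2)}\,d\omega .
\]
Take any sequence $T_j\to\infty$, and pass to a subsequence with $Q_{T_j}\to Q$ as in Proposition \ref{normal}. By dominated convergence $Z_{T_j}$ converges in $L^2(e^{-2t}dt;\cH)$ to a function $Z$ with
\begin{equation}\label{lapZ}
p\int_0^\infty e^{-pt}Z(\cdot,t)\,dt=G(\,\cdot\,Q(p))\qquad(p>1).
\end{equation}
Passing to a further subsequence, we have $Z_{T_j}(\cdot,t)\to Z(\cdot,t)$ in $\cH$ for a.e. $t$.

Fix such a $t$, and set $r_j(t)=k(T_jt)^2/h(T_j)$. By \eqref{weak},
\[
Z_{T_j}(\rho/r_j(t),t)\to F_\varphi(\rho)\qquad\text{for every }\rho>0.
\]
If a subsequence of $r_j(t)$ tended to $0$ or $\infty$, the left side would tend to $0$ in $L^2_{loc}(0,\infty)$ along it, which is impossible. Each limit point $r$ of $r_j(t)$ is thus positive and finite, and it satisfies $Z(\cdot,t)=F_\varphi(r\,\cdot)$. In particular $F_\varphi\in\cH$. No nonzero element of $\cH$ is invariant under a nontrivial dilation, so there is only one limit point. Therefore, for a.e. $t$,
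\begin{equation}\label{rlimit}
r_j(t)\to r(t)\in(0,\infty),\qquad Z(\cdot,t)=F_\varphi(r(t)\,\cdot).
\end{equation}
Since $k\to\infty$ and the original sequence was arbitrary, this also shows that $h\to\infty$.

\smallskip
\emph{Regular variation.} Apply the Mellin transform $\cM f(y)=\int f(\rho)\rho^{-iy}d\rho/\rho$, defined on $\cH$ by Plancherel's theorem, to \eqref{lapZ}. For a.e. $y$ and all rational $p>1$ we obtain
\[
\cM F_\varphi(y)\;p\int_0^\infty e^{-pt}r(t)^{iy}dt=Q(p)^{iy}\cM G(y).
\]
The function $\cM G$ is analytic for $|\Im y|<1$. It is not identically zero, since the Taylor coefficients of $G$ at $0$ are, up to sign, the moments of $\varphi$. Hence $\chi=\cM G/\cM F_\varphi$ is defined and nonzero a.e. By analytic continuation \eqref{family} holds for a.e. $y$ and all $p$. Taking $p=1$ shows that $\chi$ has a continuous version, for which \eqref{family} holds for all $y$.

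Lemma \ref{rigid} gives $Q(p)=p^{-\alpha}$ and $r(t)=ct^\alpha$ a.e., so $\chi(y)=c^{iy}\Gamma(1+i\alpha y)$. The third derivative of $\log\chi$ at $0$ determines $\alpha$, and the first then determines $c$. But $\chi$ was defined without reference to the sequence $T_j$. Thus $Q_T(p)\to p^{-\alpha}$ as $T\to\infty$, and $h$ is regularly varying with index $\alpha$. As $h\to\infty$, we have $\alpha\ge0$.

If $k$ is nondecreasing, then so are the $r_j$, and their a.e. convergence to $ct^\alpha$ implies $r_j(1)\to c$. Hence $k^2/h\to c$.

\smallskip
\emph{The profile.} Keep the subsequence, but let $\varphi\in C_0^\infty(0,\infty)$ now be arbitrary. Since $G$ is bounded, Plancherel's theorem gives
\[
Z_{T_j}(1,t)\to\int E_\alpha(-\lambda t^\alpha)\varphi(\lambda)\,d\lambda\quad\text{in }L^2(e^{-2t}dt).
\]
By \eqref{weak} and $r_j(t)\to ct^\alpha$, also $Z_{T_j}(1,t)\to F_\varphi(ct^\alpha)$ a.e. Both limits are continuous in $t>0$, so they agree at $t=1$. Thus $F(c\lambda)=E_\alpha(-\lambda)$ a.e.
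\end{proof}

\section{Existence of Distributional Limits}

We now show that the conditions just found imply convergence.

\begin{theorem}\label{sufficient}
Let $A$ be stable, let $h$ be regularly varying with index $\alpha\in[0,2]$ and tend to $\infty$, and set $k=\sqrt h$.

\noindent a) If $\alpha>0$, then for every $u_0\in L^1(\R^n)$ and $s<-n/2$,
\[
u_{T,k}(\cdot,t)\to U_0w_\alpha(\cdot,t)\quad\text{in }H^s(\R^n)\text{ as }T\to\infty,
\]
uniformly for $t$ in bounded subsets of $[0,\infty)$. In particular $u_k(\cdot,t)\to U_0W_\alpha$ in $H^s$.

\noindent b) If $\alpha=0$, then $u_{T,k}\to U_0w_0$ in the sense of distributions on $\R^n\times(0,\infty)$.
\end{theorem}

If $A$ is regularly varying with index $\beta>-1$, then $h(t)\sim\Gamma(1+\beta)tA(t)$, so part a) contains \cite[Theorem 4.2]{engler}. The first example in Appendix B satisfies our assumptions and violates both assumptions made there. The second shows that a) does not extend to $\alpha=0$.

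\begin{proof}
a) Let $\epsilon=\min(\kappa,\alpha/2)$. Then
\[
h(Tr)\le Cr^\epsilon h(T)\qquad(0<r\le1\le T).
\]
For $Tr\ge1$ this follows from \eqref{potter}. For $Tr\le1$ it follows from $h(Tr)\le C(Tr)^\epsilon$ and $h(T)\ge T^\epsilon/C$. By Lemma \ref{modulus}, the functions $z_T(\rho,\cdot)$, $T\ge1$, are equicontinuous for each $\rho$, and $|z_T(\rho,t)|\le C\log(2+\rho+t)$. Their Laplace transforms tend to $p^{-1}(1+\rho p^{-\alpha})^{-1}$. The Arzel\`a--Ascoli theorem and the uniqueness of Laplace transforms give $z_T(\rho,t)\to E_\alpha(-\rho t^\alpha)$, uniformly for $t\le d$, for any $d$. Hence
\[
\sup_{t\le d}\big|z_T(|\xi|^2,t)\,\hat u_0(\xi/k(T))-U_0E_\alpha(-|\xi|^2t^\alpha)\big|
\]
tends to $0$ for each $\xi$ and is at most $C\log(2+|\xi|)$. Since $2s<-n$, dominated convergence applies.

b) By Parseval's identity in $x$ and $t$, the value of $u_{T,k}$ on a test function is
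\[
\iint\tilde z_T(|\xi|^2,1+i\omega)\,\hat u_0(\xi/k(T))\,\Psi(\xi,\omega)\,d\xi\,d\omega,
\]
with a Schwartz function $\Psi$ that does not depend on $T$. Proposition \ref{normal} allows us to pass to the limit under the integral.
\end{proof}

\begin{corollary}
Let $u_0$ be as in Theorem \ref{necessary}. The following are equivalent.

1. For some measurable $k\to\infty$ and some $s$, $u_k(\cdot,t)$ converges weakly in $H^s$ to a nontrivial limit that is not a rescaling of $U_0W_0$.

2. $A$ is stable, and $h$ is regularly varying with positive index.
\end{corollary}

\section{Asymptotic Limits in Sobolev Spaces}

In this section $k=\sqrt h$, $u_0\in L^1\cap H^s$, and
\[
\gamma=\frac{n+2s}4,\qquad\lambda_*=\min(\lambda,1).
\]
We study the property
\begin{equation}\label{conv}
u_k(\cdot,t)\to U_0W_\alpha\quad\text{in }H^s(\R^n)\text{ as }t\to\infty .
\end{equation}
For $s=0$ it says that $\|u(\cdot,t)-U_0k(t)^{-n}W_\alpha(\cdot/k(t))\|_{L^2}=o(h(t)^{-n/4})$. Note that $\gamma<1$ means $s<2-n/2$.

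Some damping at nonzero frequencies is needed for \eqref{conv}; see the third example in Appendix B. For an integer $N\ge2$, we call $A$ \emph{admissible of order $N$} if
\begin{align}
|pm'(p)|+|p^2m''(p)|&\le C|m(p)|&&\text{for }|p|\le1,\label{low}\\
\frac{|m(p)|}{|p|}+\sum_{j=1}^N|m^{(j)}(p)|&\le C_\delta\,\Re m(p)&&\text{for }|p|\ge\delta,\text{ for every }\delta>0.\label{high}
\end{align}
Condition \eqref{low} is $2$-regularity in the sense of \cite{pruss}, required only near the origin. Condition \eqref{high} implies stability.

\begin{theorem}\label{strong}
a) Let $A$ be admissible of order $2$, and let $h$ be regularly varying with index $\alpha\in[0,2)$ and tend to $\infty$. Then \eqref{conv} holds for all $s<2-n/2$.

\noindent b) Suppose that $N\ge2$ and $|m|/(1+|p|)+\sum_{j=1}^N|m^{(j)}|\le C\,\Re m$ on $\C_+$. Then $h(t)/t$ has a finite positive limit, and \eqref{conv} holds with $\alpha=1$ for all $s<2N-n/2$.
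\end{theorem}

The assumption in b) holds if $\inf\Re m>0$ and $\int(1+t^N)|a|\,dt<\infty$. By the Harnack and Schwarz--Pick inequalities, it holds for all $N$ if $m$ extends with positive real part to a half plane $\Re p>-\epsilon$. This is the situation underlying \cite[Theorem 5.1]{engler}.

\begin{lemma}\label{tail}
Let $A$ be as in Theorem \ref{strong}\,a), and let $W_\alpha\in H^s$. Suppose that for some $\sigma>\gamma$, all $\lambda>0$ and all large $t$,
\[
|z(\lambda,t)|\le C(\lambda_*h(t))^{-\sigma}+C\varepsilon(t)/\lambda_* .
\]
Here $\varepsilon=0$ if $\gamma<1$, $\varepsilon=o(h^{-1}(\log h)^{-1/2})$ if $\gamma=1$, and $\varepsilon=o(h^{-\gamma})$ if $\gamma>1$. Then \eqref{conv} holds.
\end{lemma}

\begin{proof}
By Lemma \ref{decay}\,a), $\hat u_k(\cdot,t)\to U_0\hat W_\alpha$ boundedly and pointwise, hence in $L^2$ on each ball. For $1\le R\le k(t)$, splitting at $|\xi|=k(t)$ gives
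\begin{multline*}
\int_{|\xi|\ge R}|\xi|^{2s}|\hat u_k|^2d\xi\le C\|u_0\|_{L^1}^2\int_R^{k}\big(r^{-4\sigma}+\varepsilon^2h^2r^{-4}\big)r^{4\gamma-1}dr\\
+C\|u_0\|_{H^s}^2\,h^{2\gamma}(h^{-\sigma}+\varepsilon)^2 .
\end{multline*}
As $t\to\infty$, the right side has upper limit at most $CR^{4(\gamma-\sigma)}$. Let $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{strong}]
Part a) follows from Lemma \ref{decay}\,a) and Lemma \ref{tail} with $\sigma=1$. In part b), $A$ is admissible of order $N$ and all $m^{(j)}/m$, $j\le N$, are bounded. So $\log m$ is Lipschitz continuous, and $h(t)/t=m(1/t)$ has a finite positive limit. Lemma \ref{decay}\,b) holds with $\varepsilon(t)=O(t^{-N})$, and Lemma \ref{tail} with $\gamma<\sigma<N$ covers the range $1\le\gamma<N$.
\end{proof}

We turn to a class of kernels for which \eqref{conv} can be decided completely. A function $b\in C^1(0,\infty)$ is \emph{$3$-monotone} if $b\ge0$ and $-b'$ is nonnegative, nonincreasing and convex. Every completely monotone function has this property.

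\begin{theorem}\label{sharp}
Let $A(t)=a_0+\int_0^ta\ge0$, where $a\in L^1(0,1)$ and either $a$ or $-a$ is $3$-monotone. Let $h$ be regularly varying with index $\alpha\in[0,2]$ and tend to $\infty$. Let $s\in\R$, $u_0\in L^1\cap H^s$ and $U_0\ne0$. Then \eqref{conv} holds if and only if one of the following is true:

1. $\alpha=2$ and $s<-n/2$;

2. $\alpha<2$ and $s<2-n/2$;

3. $\alpha=1$, $s=2-n/2$, and $t\sqrt{\log t}\;a(t)/A(t)\to0$ as $t\to\infty$;

4. $\alpha=1$, $s>2-n/2$, and $t^{(n+2s)/4}a(t)\to0$ as $t\to\infty$.
\end{theorem}

Here $A$ is monotone. By Karamata's Tauberian theorem and the monotone density theorem \cite[Section 1.7]{bgt}, the assumption on $h$ with $\alpha>0$ says precisely that $A$ is regularly varying with index $\alpha-1$, and then $h(t)\sim\Gamma(\alpha)tA(t)$. The third example in Appendix B shows that the theorem fails for kernels $a$ that are only nonnegative, nonincreasing and convex.

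\begin{proof}
\emph{Admissibility.} Let $b=|a|$. By Williamson's theorem \cite{williamson} there is a measure $\mu\ge0$ on $(0,\infty)$ such that
\[
b(t)=b(\infty)+\int(1-t/x)_+^2\,d\mu(x).
\]
We have $\int\min(x,1)\,d\mu<\infty$ and $\mu([x,\infty))\le4b(x/2)$. Put
\[
M(w)=\int_0^1(1-x)^2e^{-wx}dx=\frac1w-\frac2{w^2}+\frac{2(1-e^{-w})}{w^3},\qquad P=\frac13-M .
\]
Then
\begin{align*}
m(p)&=a_0+\frac{b(\infty)}p+\int xM(xp)\,d\mu&&\text{if }a\ge0,\\
m(p)&=A(\infty)+\int xP(xp)\,d\mu&&\text{if }a\le0 .
\end{align*}
In the second case $A\ge0$ forces $b(\infty)=0$ and $\int x\,d\mu<\infty$. For $y>0$,
\[
\Re M(iy)=\frac{2(y-\sin y)}{y^3}\asymp\frac1{1+y^2},\quad
-\Im M(iy)=\frac1y-\frac{2(1-\cos y)}{y^3}\asymp\frac y{1+y^2},
\]
and $\Re P(iy)=\int_0^1(1-x)^2(1-\cos xy)\,dx\asymp y^2/(1+y^2)$. Apply the minimum principle for bounded harmonic functions in the half plane and in the first quadrant. For $\Re w\ge0$ and $\Im w\ge0$ it gives, with some $c>0$,
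\begin{equation}\label{Mlower}
\Re M\ge c\,\Re\frac1{1+w},\qquad\Re P\ge c\,\Re\frac w{1+w},\qquad-\Im M=\Im P\ge\frac{c\,\Im w}{|1+w|^2}.
\end{equation}
In particular $\Re m\ge0$. If $\alpha=2$, the assertion now follows from Theorem \ref{sufficient} and the fact that $W_2\notin H^{-n/2}$. From now on $\alpha<2$, so that $b(\infty)=0$.

The explicit formula gives $|M^{(j)}(w)|\le C_j(1+|w|)^{-\min(j+1,3)}$ for $j\ge0$ and $\Re w\ge0$. Thus
\begin{equation}\label{mj}
|m^{(j)}(p)|\le C_j\int\frac{x^{j+1}\,d\mu}{(1+x|p|)^{\min(j+1,3)}}\qquad(j\ge1).
\end{equation}
Estimating $\Re m+|\Im m|$ by \eqref{Mlower}, we find
\[
|m(p)|\ge c\int\frac{x\,d\mu}{1+x|p|}\quad(a\ge0),\qquad|m(p)|\ge c\int\frac{x^2|p|\,d\mu}{1+x|p|}\quad(a\le0).
\]
In both cases \eqref{low} follows.

Next, \eqref{high} holds whenever $\int_{[1,\infty)}x^{N-2}d\mu<\infty$. This is clear if $\mu=0$, so let $\mu\ne0$ and $|p|\ge\delta$. If $a\le0$, the left side of \eqref{high} is bounded, and $\Re m$ is bounded away from zero by \eqref{Mlower}. If $a\ge0$, then
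\[
\Re m(p)\ge a_0+c\int\frac{x\,d\mu}{(1+x|p|)^2}\ge\frac{c_\delta}{|p|^2}.
\]
The contributions of $a_0$ and of $x<1$ to the left side of \eqref{high} are at most a constant times the middle expression, and the contribution of $x\ge1$ is $O(|p|^{-2})$.

In particular $A$ is admissible of order $2$, and Theorem \ref{strong} gives \eqref{conv} for $\gamma<1$. If $\gamma\ge1$ and $\alpha\ne1$, then $W_\alpha\notin H^s$. It remains to treat $\alpha=1$ and $\gamma\ge1$. Then $A$ is slowly varying, $m(1/t)=h(t)/t\sim A(t)$, and $|m(p)|\asymp A(1/|p|)$ for small $p$ by Lemma \ref{decay}. Put
\[
N=\lfloor\gamma\rfloor+1,\qquad\gamma_j=1+(\gamma-1)j/N\quad(1\le j\le N).
\]
Since $N-1\le\gamma<N$, we have $(j-2)_+<\gamma_j<j+1$ and $\gamma_j\le\gamma$.

\smallskip
\emph{Sufficiency of 3 and 4.} By \eqref{mj},
\[
|p|^{j+1}|m^{(j)}(p)|\le C\int\min\big\{(x|p|)^{j+1},(x|p|)^{(j-2)_+}\big\}\,d\mu .
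\]
Suppose that $b=o(f)$, where $f$ is regularly varying with index $-\gamma_j$. Then $\mu([x,\infty))=o(f(x))$. Any bounded range of $x$ contributes $O(|p|^{j+1})$ to the integral. Split the rest into dyadic intervals and use \eqref{potter}. The resulting geometric series converge because $(j-2)_+<\gamma_j<j+1$, and so
\begin{equation}\label{small}
m^{(j)}(p)=o\big(|p|^{-j-1}f(1/|p|)\big)\qquad(p\to0).
\end{equation}

Let $\Theta$ and $\varepsilon$ be as in Lemma \ref{decay}\,b). In case 3 we have $N=2$, and we take $f(t)=A(t)/(t\sqrt{\log t})$. Then \eqref{small} gives $\Theta(p)=o\big(|p|^{-2}(\log1/|p|)^{-1/2}\big)$, and \eqref{line} gives $\varepsilon(t)=o\big(h(t)^{-1}(\log t)^{-1/2}\big)$.

In case 4, $A$ is admissible of order $N$, because $N-2<\gamma$. Also $A(t)=A(\infty)+o(t^{1-\gamma})$, and slow variation forces $A(\infty)>0$. With $f(t)=t^{-\gamma_j}$ in \eqref{small} we get $\Theta(p)=o(|p|^{\gamma-1-N})$, and \eqref{line} gives $\varepsilon(t)=o(t^{-\gamma})$. In both cases Lemma \ref{tail} applies with $\gamma<\sigma<N$.

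\smallskip
\emph{Necessity of 3 and 4.} Assume \eqref{conv}. Choose $\lambda_0\in(0,1)$ such that $|\hat u_0(\xi)|\ge|U_0|/2$ for $|\xi|^2\le\lambda_0$. The part of the $H^s$ norm of $u_k$ that comes from $|\xi|\ge h(t)^{1/4}$ tends to zero. Hence
\begin{equation}\label{nec}
\int_{h(t)^{-1/2}}^{\lambda_0}\lambda^{2\gamma-1}|z(\lambda,t)|^2\,d\lambda=o\big(h(t)^{-2\gamma}\big).
\end{equation}
From now on $p=1/T$ is real, $T\to\infty$, and derivatives are taken in $p$. Since $a$ has one sign and $b$ is nonincreasing,
\begin{equation}\label{tauber}
|m^{(j)}(1/T)|=\int_0^\infty t^je^{-t/T}b(t)\,dt\ge c_jT^{j+1}b(T)\qquad(j\ge1).
\end{equation}

Let $\gamma=1$, and let $\|\cdot\|$ be the norm of $L^2([T^{-1/8},\lambda_0],\lambda\,d\lambda)$. Use $|z|\le1$ for $t\le T^{1/3}$ and \eqref{nec} for $t\ge T^{1/3}$, where $h(t)^{-1/2}\le T^{-1/8}$. Minkowski's inequality and \eqref{potter} give
\[
\|\tilde z'\|\le\int_0^\infty te^{-t/T}\|z(\cdot,t)\|\,dt=o\big(T^2/h(T)\big)=o(T/m).
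\]
On the other hand $-\tilde z'=\tilde z^2+\lambda m'\tilde z^2$, and $\tilde z\sim1/(\lambda m)$ uniformly on the interval. So $\|\tilde z^2\|=O(T^{1/8}m^{-2})=o(T/m)$ and $\|\lambda\tilde z^2\|\asymp m^{-2}\sqrt{\log T}$. It follows that $|m'|\sqrt{\log T}=o(Tm)$. By \eqref{tauber}, condition 3 holds.

Let $\gamma>1$ and $I=[\lambda_0/2,\lambda_0]$. By \eqref{nec}, $\|z(\cdot,t)\|_{L^2(I)}=o(h(t)^{-\gamma})=O(t^{-1-\epsilon})$ for some $\epsilon\in(0,1)$. Therefore $\int_I\tilde z\,d\lambda=\ell+O(p^\epsilon)$ for a constant $\ell$. This integral is asymptotic to $(\log2)/m(p)$, which varies slowly, so $\ell\ne0$. Thus $m(p)\asymp1$, $h(t)\asymp t$, and $\tilde z\asymp1$ on $I$. Now $\|z(\cdot,t)\|_{L^2(I)}=o(t^{-\gamma_j})$ and $\gamma_j<j+1$, so Minkowski's inequality gives
\[
\int_I\sum_{j=1}^N\big|p^{\,j+1-\gamma_j}\tilde z^{(j)}(\lambda,p)\big|^2d\lambda\to0 .
\]
For each $p$ choose $\lambda\in I$ at which the integrand does not exceed its mean. Inequality \eqref{faa} with $f=\tilde z$ then yields
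\[
\lambda|m^{(N)}(p)|=|(1/\tilde z)^{(N)}|\le C\sum_{j=1}^N|\tilde z^{(j)}|^{N/j}=o(p^{\gamma-1-N}).
\]
By \eqref{tauber}, $b(T)=o(T^{-\gamma})$, which is condition 4.
\end{proof}

\section{Linear Viscoelasticity}

The velocity of a homogeneous isotropic viscoelastic medium in $\R^3$, at rest for $t<0$, satisfies
\[
v=v_0+A_1*\Delta v+(A_2-A_1)*\nabla\nabla\cdot v ,
\]
where $A_1$ and $A_2$ are the integrated shear and longitudinal relaxation kernels; see \cite[Section 6]{engler}. Let $\Pi_1$ and $\Pi_2$ be the orthogonal projections onto divergence free fields and gradient fields, and let $k_j(t)=\tilde A_j(1/t)^{1/2}$.

\begin{corollary}
Let $A_1$ and $A_2$ satisfy the assumptions of Theorem \ref{strong}\,a), with indices $\alpha_1,\alpha_2\in[0,2)$. Let $v_0\in L^1\cap L^2(\R^3,\R^3)$ and $V_0=\int v_0$. Then for $j=1,2$,
\[
\Big\|\Pi_j\Big(v(\cdot,t)-k_j(t)^{-3}\,W_{\alpha_j}\big(\cdot/k_j(t)\big)V_0\Big)\Big\|_{L^2}=o\big(k_j(t)^{-3/2}\big).
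\]
\end{corollary}

\begin{proof}
Let $u_j$ solve \eqref{inte} componentwise, with kernel $A_j$ and data $v_0$. Taking Fourier transforms shows that $\Pi_jv=\Pi_ju_j$. Apply Theorem \ref{strong}\,a) with $n=3$ and $s=0$.
\end{proof}

If the relaxation functions are $3$-monotone and integrable, then $\alpha_j=1$ and $k_j(t)^2\sim A_j(\infty)t$. The approximation by the fundamental solution of the Stokes system found in \cite{engler} then holds in $L^2$ with error $o(t^{-3/4})$, however slowly the relaxation functions decay.

\appendix
\section{Estimates for Scalar Integral Equations}

The first lemma replaces the bound $|z|\le1$ that is available for positive definite kernels. Let $B(y)=\sqrt y/(1+y)$.

\begin{lemma}\label{modulus}
If $A$ is stable, then for all $\lambda,t,t'\ge0$,
\begin{equation}\label{mod}
|z(\lambda,t)-z(\lambda,t')|\le10\int_0^\infty\min\Big(1,\frac{|t-t'|}r\Big)B(\lambda h(r))\,\frac{dr}r .
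\end{equation}
If $h(Tr)\le Kr^\epsilon h(T)$ for $0<r\le1$, with $K\ge1$ and $\epsilon>0$, then
\[
|z_T(\rho,t)|\le C(K,\epsilon)\log(2+\rho+t),
\]
and $z_T(\rho,\cdot)$ has a modulus of continuity that depends only on $K$, $\epsilon$ and $\rho$. This applies in particular to $T=1$, with $\epsilon=\kappa$.
\end{lemma}

\begin{proof}
Let $\eta=\sqrt\lambda>0$, $\psi=\tilde A^{-1/2}$ and $f=1/(\psi+i\eta)$. Then $\Re f>0$ on $\C_+$. For real $p>0$,
\[
\eta\,\Re f(p)=B(\lambda\tilde A(p)),\qquad1+\eta\,\Im f(p)=\frac1{1+\lambda\tilde A(p)},
\]
and $|f(p)|\le Cp^{-\kappa/2}$ for $p\ge1$. Hence the Herglotz representation of $f$ has no linear term, and its measure $\nu\ge0$ satisfies $\Re f(p)=\int p(p^2+\omega^2)^{-1}d\nu(\omega)$ for $p>0$. Since $\int_1^\infty\Re f(p)\,dp/p<\infty$, we have $\int(1+|\omega|)^{-1}d\nu<\infty$. As $f(p)\to0$ for $p\to+\infty$, the representation reduces to $f(p)=\int(p-i\omega)^{-1}d\nu(\omega)$. Comparing Laplace transforms for large real $p$, we obtain
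\[
z(\lambda,t)=1+\eta\int_{\omega\ne0}\frac{1-\cos\omega t}\omega\,d\nu(\omega).
\]
With $d=|t-t'|$,
\[
\frac{|\cos\omega t-\cos\omega t'|}{|\omega|}\le\frac{2\min(1,|\omega|d)}{|\omega|}\le10\int_{|\omega|}^{2|\omega|}\frac{\min(1,pd)}{p^2+\omega^2}\,dp .
\]
Extend the last integral to $(0,\infty)$, integrate with respect to $\eta\,d\nu$, and substitute $r=1/p$. This proves \eqref{mod}.

By scaling, \eqref{mod} holds for $z_T$ with $h(Tr)/h(T)$ in place of $h(r)$. Under the additional assumption, $B(\rho h(Tr)/h(T))\le\min\{1,(K(1+\rho)r^\epsilon)^{1/2}\}$ for all $r>0$. Taking $t'=0$ gives the logarithmic bound, and dominated convergence gives the modulus of continuity.
\end{proof}

Two elementary facts are needed for the second lemma. The chain rule and Young's inequality show that a holomorphic function $f$ without zeros satisfies
\begin{equation}\label{faa}
|(1/f)^{(N)}|\le\frac{C_N}{|f|}\sum_{j=1}^N\Big|\frac{f^{(j)}}f\Big|^{N/j}.
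\end{equation}
Next, fix $\delta\in(0,1]$ and let $L_t=\{p:\Re p=1/t,\ |p|\le\delta\}$. If $f$ is positive, continuous and regularly varying with index greater than $1$, then \eqref{potter} gives $f(1/|p|)\le Cf(t)(t|p|)^{-1-\epsilon}$ on $L_t$ for some $\epsilon>0$. Therefore
\begin{equation}\label{line}
\int_{L_t}f(1/|p|)\,|dp|\le C\,\frac{f(t)}t .
\end{equation}
Since $f(t)/t\to\infty$, an integrand that is bounded away from $p=0$ and is $o(f(1/|p|))$ as $p\to0$ has integral $o(f(t)/t)$.

\begin{lemma}\label{decay}
Let $A$ be admissible of order $N\ge2$, and let $h$ be regularly varying with index $\alpha\in[0,2)$. Then $|z|\le1$, and there is $\delta\in(0,1]$ such that $|m(p)|\asymp|p|h(1/|p|)$ for $|p|\le\delta$. For $\lambda>0$, $\lambda_*=\min(\lambda,1)$ and $t\ge2/\delta$ the following hold.

\noindent a) $|z(\lambda,t)|\le C(\lambda_*h(t))^{-1}$. Moreover $z(\rho/h(t),t)\to E_\alpha(-\rho)$ as $t\to\infty$, for each $\rho\ge0$.

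\noindent b) If $\alpha=1$ and $0<\sigma<N$, then $|z(\lambda,t)|\le C(\lambda_*h(t))^{-\sigma}+C\varepsilon(t)/\lambda_*$, where
\[
\varepsilon(t)=t^{-N}\int_{L_t}\frac{\Theta(p)}{|m(p)|}\,|dp|,\qquad\Theta=\sum_{j=1}^N\Big|\frac{m^{(j)}}m\Big|^{N/j}.
\]
\end{lemma}

For completely positive kernels a bound of the type a) is known from \cite{vz}.

\begin{proof}
Let $D=p+\lambda m$, so that $\tilde z=1/D$. Since $\Re\tilde z>0$ and $p\tilde z\to1$ as $p\to+\infty$, Herglotz's theorem shows that $z(\lambda,\cdot)$ is the Fourier transform of a probability measure. Hence $|z|\le1$, and the integral of $\Re\tilde z$ over any vertical line in $\C_+$ equals $\pi$. We use the inversion formula
\begin{equation}\label{inv}
(-t)^Nz(\lambda,t)=\frac1{2\pi i}\int_{\Re p=1/t}e^{pt}\,\tilde z^{(N)}(\lambda,p)\,dp ,
\end{equation}
whose absolute convergence is shown below. All constants are independent of $\lambda$ and $t$.

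\smallskip
\emph{Small $p$.} For $T\ge1$, the functions $\theta\mapsto\log Q_T(e^{i\theta})$ are uniformly Lipschitz on $(-\pi/2,\pi/2)$, by \eqref{low}. They converge pointwise to $-i\alpha\theta$ by Proposition \ref{normal}, and hence uniformly. Since $\alpha<2$, there is $\delta$ such that $|\tilde A(p)|\asymp h(1/|p|)$ and $|\arg\tilde A(p)|\le\pi-c$ for $|p|\le\delta$, with $c>0$. For these $p$,
\[
|D|\asymp|p|+\lambda|m|\asymp|p|\big(1+\lambda h(1/|p|)\big),
\]
and \eqref{faa} gives
\begin{equation}\label{smallp}
|\tilde z^{(N)}|\le C|\tilde z|^{N+1}+C|\tilde z|\,\Theta .
\end{equation}

\emph{Large $p$.} Let $|p|\ge\delta$. By \eqref{high}, $|D^{(j)}|\le1+C\,\Re D$ for $1\le j\le N$. If $\lambda|m|\le|p|/2$, then $|D|\ge|p|/2$, so $|D^{(j)}/D|\le2/|p|+C\,\Re D/|D|\le C$. Then \eqref{faa} gives $|\tilde z^{(N)}|\le C(|p|^{-2}+\Re\tilde z)$. If $\lambda|m|>|p|/2$, then $\Re D\ge\lambda\Re m\ge1/(2C_\delta)$ by \eqref{high}. In this case $|D^{(j)}|\le C\,\Re D$, and \eqref{faa} gives $|\tilde z^{(N)}|\le C\,\Re\tilde z$. Thus the part $|p|\ge\delta$ of the integral in \eqref{inv} is bounded by a constant.

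\smallskip
For a) we may take $N=2$. By \eqref{low} and \eqref{smallp},
\begin{equation}\label{second}
|\tilde z''|\le C|p|^{-3}\big(1+\lambda h(1/|p|)\big)^{-1}\qquad(|p|\le\delta).
\end{equation}
Apply \eqref{line} to $f(r)=r^3/h(r)$, whose index is $3-\alpha>1$. This gives $|z|\le Ct^{-2}+C(\lambda h(t))^{-1}$, and the bound follows because $h(t)\le Ct^2$. With $\lambda=\rho/h(t)$ and $q=tp$, formula \eqref{inv} reads
\[
z(\rho/h(t),t)=\frac1{2\pi i}\int_{\Re q=1}e^q\,\frac{d^2}{dq^2}\,\frac1{q(1+\rho Q_t(q))}\,dq .
\]
The part $|q|\ge\delta t$ is $O(t^{-2})$. On the rest the integrand is at most $C|q|^{-3}$ by \eqref{second}, and $Q_t(q)\to q^{-\alpha}$ locally uniformly. The limit is the inversion integral for $\tau^2E_\alpha(-\rho\tau^\alpha)$ at $\tau=1$.

For b), use $|\tilde z|^{N+1}\le C|p|^{-N-1}(\lambda h(1/|p|))^{-\sigma}$ and $|\tilde z|\le C/(\lambda|m|)$ in \eqref{smallp}. By \eqref{line} with $f(r)=r^{N+1}h(r)^{-\sigma}$,
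\[
|z|\le Ct^{-N}+C(\lambda h(t))^{-\sigma}+C\varepsilon(t)/\lambda .
\]
Since $t^{-N}\le Ch(t)^{-\sigma}$, this is the assertion.
\end{proof}

\section{Three Examples}

First let $a_0=2$ and $a(t)=-\sin t$, so that $A(t)=1+\cos t$. This function is not regularly varying. The kernel is not positive definite either, because $m(i\omega)=(1-2\omega^2)/(1-\omega^2)$ is negative for $1/2<\omega^2<1$. However, $\tilde A(p)=1/p+p/(p^2+1)$ has positive real part, and $h(t)\sim t$. By Theorem \ref{sufficient} the rescaled solutions converge to the Gaussian $U_0W_1$.

\medskip
The second example is a stable kernel with $h(t)\sim\log t$ for which no nondecreasing $k$ gives a nontrivial limit, for data as in Theorem \ref{necessary}. Choose a real $\zeta\in C_0^\infty(-1,1)$ with $\zeta(0)=1$, let $\tau_j=2^{2^j}$, and set
\[
A=A_0+\theta S',\qquad A_0(t)=\frac1{1+t},\qquad S(t)=\sum_{j\ge1}\zeta\Big(\frac{t-\tau_j^2}{\tau_j}\Big)\log\tau_j .
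\]
The transform $\tilde A_0(p)=\int_0^\infty e^{-x}(p+x)^{-1}dx$ has positive real part, and $|\tilde A_0(p)|\ge c\log(1+1/|p|)$. Integration by parts gives
\[
|p\tilde S(p)|\le C\sum_j\min\Big(\tau_j|p|,\frac1{\tau_j|p|}\Big)\log\tau_j\le C\log(1+1/|p|).
\]
So $A$ is stable if $\theta>0$ is small. For real $p>0$ we have $|p\tilde S(p)|\le C\sum_jp\tau_je^{-p\tau_j^2/2}\log\tau_j\le C$, and hence $h(t)\sim\log t$. Since $\int_0^t|A|=O(\log t)$, the Neumann series gives
\[
z(\rho/h(t),t)=1-\frac\rho{h(t)}\int_0^tA+O(\rho^2)
\]
for small $\rho$, uniformly for large $t$. Along $t=\tau_j^2$ the coefficient of $\rho$ tends to $-(1+\theta/2)$. Thus $z(\rho/h(t),t)$ does not converge weakly to $1/(1+\rho)$, as Theorem \ref{necessary} would require.

\medskip
Finally let $a_0=0$ and $a(t)=(1-t)_+$. This kernel is convex, compactly supported and positive definite, and $h(t)\sim t/2$. It is classical that such piecewise linear kernels admit undamped modes \cite{hannsgen}. We show that for Gaussian $u_0$, \eqref{conv} fails in $L^2(\R^n)$ for every $n$.

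Here $m(p)=1/p-(1-e^{-p})/p^2$ is entire. For $\lambda_1=4\pi^2$, the function $p+\lambda_1m(p)$ vanishes at $p=2\pi i$, with derivative $3$. This zero continues analytically to a zero $p(\lambda)$ of $p+\lambda m(p)$. Stability gives $\Re p(\lambda)\le0$ for real $\lambda$ near $\lambda_1$, so $\Re p(\lambda)=O((\lambda-\lambda_1)^2)$. For large $T$ and $|\lambda-\lambda_1|\le T^{-1/2}$ it follows that
\[
cT\le\big|\tilde z\big(\lambda,T^{-1}+i\Im p(\lambda)\big)\big|\le\int_0^\infty e^{-t/T}|z(\lambda,t)|\,dt .
\]
With $I=[\lambda_1-1,\lambda_1+1]$, Minkowski's inequality gives
\[
\int_0^\infty e^{-t/T}\|z(\cdot,t)\|_{L^2(I)}\,dt\ge cT^{3/4}.
\]
But \eqref{conv} with $s=0$ would imply $\|z(\cdot,t)\|_{L^2(I)}=o(t^{-n/4})$, and the left side would then be $o(T^{3/4})$.

\end{document}
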